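\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\og}{\overline{g}}

\begin{document}

\title[Blow-up of the mean curvature flow on cones]{A short proof of the blow-up theorem for mean curvature flows on Riemannian cone manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futaki, Hattori and Yamamoto showed that the parabolic rescalings of a mean curvature flow with a type $\mathrm I_c$ singularity in a Riemannian cone subconverge to a self-similar solution. We give a short, self-contained proof. It needs no evolution equation for the second fundamental form, no compactness theorem of Cheeger--Gromov type and no modification of the cone near its apex. The convergence is smooth, and it takes place at any prescribed rescaled time.
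\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact $m$-dimensional manifold without boundary. A smooth family of immersions $F_t=F(\cdot,t)$, $0\le t<T$, of $M$ into a Riemannian manifold is a mean curvature flow when $\partial F/\partial t=H_t$. Here $H_t$ is the trace of the second fundamental form $\II_t$ of $F_t$. Huisken \cite{Huisken90} proved that type I singularities of such flows in Euclidean space are modelled on self-similar solutions, and Futaki, Hattori and Yamamoto \cite{FHY} carried this over to singularities at the apex of a cone. Our aim is a simpler proof of their theorem.

The cone over a Riemannian manifold $(N,g)$ is $C(N)=N\times\R^+$ with the metric $\og=dr^2+r^2g$. The position vector $\overrightarrow{f}$ of an immersion $f$ into $C(N)$ is the field $r\,\partial/\partial r$ along $f$. One calls $f$ a self-similar solution if $H=\kappa\overrightarrow{f}^{\perp}$ for a constant $\kappa$. We write $\lambda\cdot(y,r)=(y,\lambda r)$ for the dilations of the cone. The parabolic rescaling of $F$ of scale $\lambda>0$ is then
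\[
F^\lambda_s=\lambda\cdot F_{T+s/\lambda^2},\qquad -\lambda^2T\le s<0 .
\]

\begin{definition}[\cite{FHY}]\label{Ic}
A mean curvature flow $F:M\times[0,T)\to C(N)$, $T<\infty$, has a singularity of type $\mathrm I_c$ if there are positive constants $C_0,K_1,K_2$ such that
\begin{enumerate}
\item[(a)] $\sup_M|\II_t|^2\le C_0/(T-t)$ for all $t$;
\item[(b)] $r(F_t(p))\to0$ as $t\to T$ for at least one $p\in M$;
\item[(c)] $K_1(T-t)\le\min_M r^2(F_t)\le K_2(T-t)$ for all $t$.
\end{enumerate}
\end{definition}

Convergence of immersions has its usual meaning. Immersions $f_k$ of $M$ converge to an immersion $f$ of a non-empty connected $m$-manifold $M_\infty$ if there are open sets $U_1\subset U_2\subset\cdots$ exhausting $M_\infty$ and embeddings $\phi_k:U_k\to M$ such that $f_k\circ\phi_k\to f$ smoothly on compact sets.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{FHY}}]\label{main}
Let $F:M\times[0,T)\to C(N)$ be a mean curvature flow with a type $\mathrm I_c$ singularity, and let $\lambda_i\to\infty$. Put $t_i=T-\lambda_i^{-2}$, so that $s_i=\lambda_i^2(t_i-T)=-1$. Suppose that $N$ is compact or, more generally, that there are points $p_i\in M$ such that
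\begin{equation}\label{base}
F^{\lambda_i}_{s_i}(p_i)\ \text{stays in a compact subset of } C(N).
\end{equation}
Then a subsequence of $F^{\lambda_i}_{s_i}$ converges to a self-similar solution $F^\infty:M_\infty\to C(N)$ with $\kappa=-\frac12$. If $N$ is complete, so is the induced metric on $M_\infty$.
\end{theorem}

No condition on $N$ is written in the statement in \cite{FHY}, but the proof there deduces (\ref{base}) from bounds on $r$ alone, and so treats $N$ as compact. Some such condition is needed: Example \ref{cusp} has $N$ complete and no convergent sequence of rescalings. For complete $N$, Theorem \ref{main} covers every case in which the conclusion in \cite{FHY} is true (Remark \ref{sharp}). It also allows the times $s_i$ to be prescribed, whereas in \cite{FHY} they are produced by the proof.

The argument in \cite{FHY}, which is the only earlier proof we know, first derives a monotonicity formula by computing the Laplacian of the backward heat kernel in coordinates. It then quotes the estimates of \cite{Huisken84} for all $\nabla^k\II$, selects good times, truncates and doubles the cone, and applies Cooper's compactness theorem \cite{Cooper} (see also \cite{Smith}). Yamamoto's analogue for shrinking Ricci solitons \cite{Yamamoto} likewise rests on evolution equations for $\nabla^k\II$ and on convergence of Cheeger--Gromov type. It reaches prescribed times through a further estimate, on the second time derivative of the weighted volume.

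We keep Huisken's plan of combining a monotone quantity with compactness, but we replace this machinery by one local statement: the rescaled flows are graphs, with bounds of all orders, over space-time cylinders of a fixed size. Taylor's formula shows that the tangent planes are H\"older continuous in time. This single estimate produces the graphs and also makes linear parabolic theory apply to them. The graphs are then used twice. They turn the integral decay given by monotonicity into pointwise decay at $s=-1$, and they are the charts of the limit. Since we define the limit as an ultralimit, there are no coverings to count and no limit manifold to assemble. The curvature tensors of $M$ and $C(N)$ never appear, and no bounded geometry is required. Besides standard facts of calculus on manifolds, we quote only the first variation of volume, Whitney's embedding theorem, the Arzel\`a--Ascoli theorem, the existence of an ultrafilter, and the interior Schauder estimate for one linear equation.

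The separate ingredients have precedents. The monotone quantity is Huisken's \cite{Huisken90}. Its variational interpretation is well known; see \cite{CM}, and \cite{ALR} for warped products. Schauder estimates for local graphs are used, for instance, by White \cite{White}. Andrews and McCoy \cite{AM} pass from curvature bounds to H\"older continuity of the normal for flows of convex hypersurfaces. Graph charts, and the comparison of nearby immersions by projection, go back to Langer \cite{Langer} and were developed in \cite{Cooper} and \cite{Breuning}. For ultralimits of metric spaces see \cite{DW} and \cite{Jansen}. Our contribution is to combine these ideas into a short proof that includes the regularity and compactness steps.

Section 2 treats monotonicity, section 3 the graphs, and section 4 the construction of limits. Section 5 contains the proof of Theorem \ref{main} and the discussion of condition (\ref{base}).

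\section{Monotonicity formula}

For an immersion $f$ of an $m$-manifold into $C(N)$, with induced volume element $dv$, put
\[
S(f)=H+\tfrac12\overrightarrow{f}^{\perp},\qquad
\mathcal A(f)=\int e^{-r^2/4}dv,\qquad
\mathcal E(f)=\int|S(f)|^2e^{-r^2/4}dv .
\]
The equation to be proved for the limit is $S=0$.

The dilation by $\lambda$ multiplies $\og$ by $\lambda^2$. Hence the mean curvature vector of $\lambda\cdot f$ is $\lambda^{-2}$ times the push-forward of that of $f$, and $|\II|^2$ is divided by $\lambda^2$. So $F^\lambda$ is a mean curvature flow, and (a) and (c) become
\begin{equation}\label{scaled}
|\II^\lambda_s|^2\le C_0/|s|,\qquad K_1|s|\le\min_M r^2(F^\lambda_s)\le K_2|s| .
\end{equation}

\begin{proposition}\label{mono}
We have
\[
\lim_{\lambda\to\infty}\int_{-2}^{-1/2}\mathcal E\bigl(|s|^{-1/2}\cdot F^\lambda_s\bigr)\frac{ds}{|s|}=0 .
\]
\end{proposition}

\begin{proof}
The gradient of $r^2/4$ is $\frac12r\,\partial/\partial r$. By the first variation of volume, the derivative of $\mathcal A$ at $f:M\to C(N)$ along a variation field $w$ is therefore
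\[
\int_M\Bigl(\operatorname{div}w^\top-\og(H,w)-\tfrac12\og(\overrightarrow{f},w)\Bigr)e^{-r^2/4}dv
=-\int_M\og(S(f),w)\,e^{-r^2/4}dv ;
\]
the two integrands differ by $\operatorname{div}(e^{-r^2/4}w^\top)$. The family $G_t=(T-t)^{-1/2}\cdot F_t$ has variation field $(H(G_t)+\frac12\overrightarrow{G_t})/(T-t)$, whose normal part is $S(G_t)/(T-t)$. Thus
\[
\frac{d}{dt}\mathcal A(G_t)=-\frac{\mathcal E(G_t)}{T-t}.
\]
Since $\mathcal A\ge0$, the function $\mathcal E(G_t)/(T-t)$ is integrable on $[0,T)$. The substitution $t=T+s/\lambda^2$ identifies the integral in the statement with the integral of this function over $[T-2\lambda^{-2},T-\frac12\lambda^{-2}]$, which tends to $0$.
\end{proof}

\section{Local graphs and the parabolic rescaling}

By Whitney's theorem we may regard $C(N)$ as a smooth submanifold of some $\R^L$ that is closed as a subset. The embedding need not be isometric or respect dilations. The Levi-Civita connection of $\og$ has the form $D+\Gamma$, where $D$ is the ordinary derivative and $\Gamma$ is an $\R^L$-valued bilinear form on $TC(N)$. We extend $\Gamma$ smoothly to $\R^L$, and extend $\og$ to a Riemannian metric on $\R^L$. Let $B_\delta$ be the open ball of radius $\delta$ about $0$ in $\R^m$.

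\begin{definition}
A \emph{graph chart} of radius $\delta$ and centre $q$ for an immersion $f:M\to\R^L$ is a smooth map $\psi:B_\delta\to M$ such that $\psi(0)=q$ and
\[
f(\psi(x))=f(q)+R(x,u(x)),\qquad R\in O(L),\quad \|Du\|\le\tfrac12 ,
\]
where $\|\cdot\|$ is the operator norm.
\end{definition}

A graph chart is an injective immersion, hence a diffeomorphism onto an open subset of $M$.

\begin{proposition}\label{graphs}
For each compact $K\subset C(N)$ there are $\delta\in(0,\frac12)$ and constants $A_k$ with the following property. If $\lambda^2T\ge2$ and $F^\lambda_{-1}(q)\in K$, then there is a smooth family $\psi_s:B_\delta\to M$, $|s+1|<\delta$, of graph charts for $F^\lambda_s$ such that $\psi_{-1}(0)=q$ and the map $Y(x,s)=F^\lambda_s(\psi_s(x))$ satisfies $\|Y\|_{C^k}\le A_k$ for all $k$.
\end{proposition}

We first fix notation and prove a lemma. All constants in this section are independent of $\lambda$ and $q$. Write $f_s=F^\lambda_s$ and $g_s=f_s^*\og$, let $d$ be the distance of $g_{-1}$, and set
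\[
Q_\varepsilon=\{(p,s):\ d(p,q)\le\varepsilon,\ |s+1|\le\varepsilon^2\}.
\]
For $-2\le s\le-\frac12$, (\ref{scaled}) bounds $\partial_sf_s=H$ and $\partial_sg_s=-2\og(H,\II)$. So the metrics $g_s$ are uniformly equivalent, and for some $\varepsilon_0\in(0,\frac12)$ the image of $Q_{\varepsilon_0}$ lies in a fixed compact neighbourhood of $K$. There $\Gamma$ is bounded and $\og$ is comparable to the Euclidean metric. As an $\R^L$-valued function on $(M,g_s)$, the map $f_s$ has Hessian $\nabla df_s=\II-\Gamma(df_s,df_s)$. Therefore
\begin{equation}\label{bounds}
C^{-1}|v|\le|df_s(v)|\le C|v|,\qquad|\nabla df_s|\le C,\qquad|\partial_sf_s|\le C\qquad\text{on }Q_{\varepsilon_0}.
\end{equation}
Let $P(p,s)=df_s(T_pM)\subset\R^L$. The distance $|P-P'|$ between two $m$-planes is the largest distance from a unit vector of $P$ to $P'$. It equals the norm of the difference of the orthogonal projections.

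\begin{lemma}\label{planes}
For a sufficiently small fixed $\varepsilon$, we have on $Q_\varepsilon$
\[
|P(p,s)-P(p',s')|\le C\bigl(d(p,p')+|s-s'|^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
The geodesics below have length $O(\varepsilon)$, so (\ref{bounds}) holds along them. For $s=s'$, transport a unit vector $v$ in parallel along a minimal $g_s$-geodesic from $p$ to $p'$. By the Hessian bound, $df_s(v)$ changes by at most $Cd(p,p')$.

For $p=p'$, put $h=|s-s'|^{1/2}$ and take a unit vector $e\in P(p,s)$. Let $\gamma$ be the $g_s$-geodesic with $\gamma(0)=p$ and $df_s(\dot\gamma(0))=e$, and put $\tilde p=\gamma(h)$. Taylor's formula and the bound on $\partial_sf_s$ give
\[
he=f_s(\tilde p)-f_s(p)+O(h^2)=f_{s'}(\tilde p)-f_{s'}(p)+O(h^2).
\]
A minimal $g_{s'}$-geodesic from $p$ to $\tilde p$ has length $O(h)$. Taylor's formula along it puts the right-hand side within $O(h^2)$ of $P(p,s')$. Hence $e$ is within $O(h)$ of $P(p,s')$.
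\end{proof}

\begin{proof}[Proof of Proposition \ref{graphs}]
Choose Euclidean coordinates with $f_{-1}(q)=0$ and $P(q,-1)=\R^m\times\{0\}$. Let $\Phi_s:M\to\R^m$ consist of the first $m$ components of $f_s$. By Lemma \ref{planes}, for small $\varepsilon$ every plane $P(p,s)$ with $(p,s)\in Q_\varepsilon$ is the graph of a linear map of norm at most $\frac12$. So $|d\Phi_s(v)|\ge c|v|_{g_{-1}}$ on $Q_\varepsilon$, with $c>0$ independent of $\varepsilon$. We fix $\varepsilon$ so small that also $|\Phi_s(q)|\le C\varepsilon^2\le c\varepsilon/2$.

Let $Z=\{(x,s):|x|<c\varepsilon/2,\ |s+1|<\varepsilon^2\}$. For $(x,s)\in Z$, lift the segment from $\Phi_s(q)$ to $x$ by solving
\[
\dot\gamma=(d\Phi_s)^{-1}(x-\Phi_s(q)),\qquad\gamma(0)=q .
\]
The speed is less than $\varepsilon$, so $\gamma$ stays in the $\varepsilon$-ball about $q$ and exists on $[0,1]$. Then $\psi_s(x)=\gamma(1)$ is smooth on $Z$, with $\psi_{-1}(0)=q$ and $\Phi_s(\psi_s(x))=x$. Thus $Y=(x,u(x,s))$ with $\|Du\|\le\frac12$, where $Du$ is the derivative in $x$. Differentiating $\Phi_s(\psi_s(x))=x$ bounds the first derivatives of $\psi$ in $x$ and $s$. By (\ref{bounds}) and Lemma \ref{planes}, it follows that
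\begin{equation}\label{start}
u\text{ and }Du\text{ are uniformly bounded, Lipschitz in }x\text{ and }\tfrac12\text{-H\"older in }s .
\end{equation}

Let $(g^{ab})$ be the inverse of the matrix $\og(\partial_aY,\partial_bY)$. Modulo vectors tangent to the graph,
\[
\partial_sY\equiv H\equiv g^{ab}\bigl(\partial_a\partial_bY+\Gamma(\partial_aY,\partial_bY)\bigr).
\]
The linear map $(\xi,\eta)\mapsto\eta-Du\,\xi$ annihilates the tangent vectors. Applying it, we obtain
\begin{equation}\label{pde}
\partial_su=g^{ab}\partial_a\partial_bu+\beta ,
\end{equation}
where $g^{ab}$ and $\beta$ are smooth functions of $(x,u,Du)$. These arguments, and our choice of coordinates, range over compact sets. Hence these functions have uniform bounds of all orders, and $(g^{ab})$ is uniformly positive definite.

We read each component of (\ref{pde}) as a linear scalar equation. For non-integral $\ell>0$, let $\|\cdot\|_{\ell,Z}$ be the norm of the parabolic H\"older space $C^{\ell,\ell/2}(Z)$. The interior Schauder estimate \cite[Chapter IV, Theorem 10.1]{LSU} states that a smooth solution of such an equation satisfies
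\[
\|u\|_{\ell+2,Z'}\le C\bigl(\|\beta\|_{\ell,Z}+\sup_Z|u|\bigr)
\]
on any cylinder $Z'\Subset Z$. Here $C$ depends only on $\ell$, $Z$, $Z'$, the ellipticity constant and $\|g^{ab}\|_{\ell,Z}$. A bound of order $\ell$ for $(u,Du)$ therefore gives one of order $\ell+1$ on any smaller cylinder. By (\ref{start}) we can begin with $\ell=\frac12$. Induction bounds all derivatives of $u$ on a fixed smaller cylinder about $(0,-1)$.
\end{proof}

\section{Limits of immersions}

This section makes no use of the flow or of the cone.

\begin{proposition}\label{limit}
Let $f_i:M\to\R^L$ be immersions and let $p_i\in M$ be points with $f_i(p_i)$ bounded. Suppose that for each bounded $K\subset\R^L$ there are $\delta>0$ and constants $A_k$ such that, for all $i$, every $q\in f_i^{-1}(K)$ is the centre of a graph chart $\psi$ of radius $\delta$ with $\|f_i\circ\psi\|_{C^k}\le A_k$ for all $k$. Then a subsequence of $f_i$ converges to an immersion $f:M_\infty\to\R^L$ whose induced metric is complete.
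\end{proposition}

\begin{proof}
Let $d_i$ be the distance of the metric that $f_i$ induces from $\R^L$. Every graph chart $\psi$ of radius $\delta$ for $f_i$ satisfies
\begin{equation}\label{chart}
\begin{gathered}
|x-x'|\le d_i(\psi(x),\psi(x'))\le2|x-x'|,\\
d_i(q,\psi(x))<\delta-|x|\ \Longrightarrow\ q\in\psi(B_\delta).
\end{gathered}
\end{equation}
The second line holds because a path from $\psi(x)$ that leaves $\psi(B_\delta)$ must first cross $\psi(\partial B_\rho)$ for every $\rho$ between $|x|$ and $\delta$.

Fix a non-principal ultrafilter on $\mathbb N$. In this proof all limits in $i$ are taken along it, and ``almost all $i$'' means all $i$ in one of its members. Recall that every sequence in a compact metric space then has a limit, and that any property either holds for almost all $i$ or fails for almost all $i$.

\smallskip
\emph{Step 1: the limit.} Consider the sequences $(q_i)$ in $M$ with $d_i(p_i,q_i)$ bounded, with the pseudo-distance $\lim d_i(q_i,q_i')$. Let $X$ be the associated metric space, with points written $[q_i]$. Put $f([q_i])=\lim f_i(q_i)$.

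Given $[q_i]$, take graph charts $\psi_i:B_\delta\to M$ centred at $q_i$ as in the hypothesis, and define $\psi(x)=[\psi_i(x)]$. The first line of (\ref{chart}) passes to the limit. So does the second: if $[q_i']$ is at distance less than $\delta-|x|$ from $\psi(x)$, then $q_i'=\psi_i(x_i)$ for almost all $i$, the point $x'=\lim x_i$ satisfies $|x'-x|<\delta-|x|$, and $[q_i']=\psi(x')$. Thus $\psi$ is a homeomorphism onto an open subset of $X$.

By the Arzel\`a--Ascoli theorem, the maps $Y_i=f_i\circ\psi_i$ converge to $Y=f\circ\psi$ uniformly with all derivatives. Hence $Y(x)=Y(0)+R(x,u(x))$ with $u$ smooth and $\|Du\|\le\frac12$. In particular $\psi^{-1}$ is $f$ followed by an affine map, so the transition maps between such charts are smooth. Therefore $X$ is a smooth $m$-manifold, $f$ is an immersion, and the maps $\psi$ are graph charts for $f$.

Let $M_\infty$ be the component of $[p_i]$. A Cauchy sequence for its induced metric has bounded image under $f$, so its terms are centres of graph charts of one radius $\delta$. By (\ref{chart}) applied to $f$, the sequence eventually lies in a compact set $\psi(\overline B_{\delta/2})$. So $M_\infty$ is complete.

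\smallskip
\emph{Step 2: normal projection in one chart.} For $z=\psi(x)$ in $W=\psi(B_{\delta/2})$ we look for $q\in\psi_i(B_\delta)$ with
\begin{equation}\label{normal}
f_i(q)-f(z)\ \perp\ df(T_zX)\quad\text{in }\R^L .
\end{equation}
With $q=\psi_i(y)$, this is the equation $\Theta_i(x,y):=DY(x)^{T}(Y_i(y)-Y(x))=0$. Uniformly in $x$ and $y$ we have
\[
\Theta_i(x,x)\to0,\qquad\partial_y\Theta_i(x,y)\to I+Du(x)^TDu(y).
\]
So for almost all $i$ and all $x\in B_{\delta/2}$, the map $y\mapsto y-\Theta_i(x,y)$ is $\frac12$-Lipschitz on $B_\delta$ and sends $\{|y-x|\le\delta/4\}$ into itself. It has exactly one fixed point $\theta_i(x)$ in $B_\delta$, and $|\theta_i(x)-x|\le2|\Theta_i(x,x)|$. By the implicit function theorem $\theta_i$ is smooth, and implicit differentiation shows that $\theta_i\to\mathrm{id}$ uniformly with all derivatives.

Consequently, for almost all $i$, the map $\phi_i=\psi_i\circ\theta_i\circ\psi^{-1}$ embeds $W$ in $M$, and $\phi_i(z)$ is the only solution of (\ref{normal}) in $\psi_i(B_\delta)$. Moreover $f_i\circ\phi_i\to f$ smoothly on $W$, and by (\ref{chart})
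\begin{equation}\label{rep}
[\phi_i(z_i)]=\lim z_i\qquad\text{for every sequence }z_i\in W .
\end{equation}

\smallskip
\emph{Step 3: the projections agree.} Let $\phi_i':W'\to M$ come from a second chart. We claim that $\phi_i=\phi_i'$ on $W\cap W'$ for almost all $i$. Otherwise they differ at some point $z_i$ for almost all $i$. By (\ref{rep}) we have $d_i(\phi_i(z_i),\phi_i'(z_i))\to0$. Since $\phi_i(z_i)\in\psi_i(B_{3\delta/4})$, (\ref{chart}) gives $\phi_i'(z_i)\in\psi_i(B_\delta)$ for almost all $i$. Both points solve (\ref{normal}), which does not refer to a chart. This contradicts uniqueness.

Now let $U\Subset M_\infty$ be open, and cover $\overline U$ by finitely many sets $W$. For almost all $i$ we obtain a local diffeomorphism $\phi_i:U\to M$. It is injective for almost all $i$. Indeed, if $\phi_i(z_i)=\phi_i(z_i')$, then $\lim z_i=\lim z_i'$ by (\ref{rep}). So for almost all $i$ both points lie in one set $W$, on which $\phi_i$ is injective.

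Finally, exhaust $M_\infty$ by open sets $U_k\Subset M_\infty$. For each $k$, almost all $i$ give an embedding $\phi_i:U_k\to M$ with $\|f_i\circ\phi_i-f\|_{C^k(U_k)}<1/k$, the norm being that of the induced metric. Choosing such indices $i_1<i_2<\cdots$ yields the subsequence.
\end{proof}

\section{Self-similar solutions}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\lambda_i^2T\ge2$. Put $f_i=F^{\lambda_i}_{-1}$. If $N$ is compact, (\ref{scaled}) shows that minimum points $p_i$ of $r\circ f_i$ satisfy (\ref{base}). Since $C(N)$ is closed in $\R^L$, Proposition \ref{graphs} provides the hypothesis of Proposition \ref{limit}. Hence a subsequence of $f_i$ converges to an immersion $F^\infty:M_\infty\to C(N)$.

Fix $z\in M_\infty$. Along the subsequence, let $q_i\in M$ be the images of $z$ under the embeddings that define the convergence. Then $f_i(q_i)\to F^\infty(z)$ and $S(f_i)(q_i)\to S(F^\infty)(z)$. Let $Y_i(x,s)$ be the maps given by Proposition \ref{graphs} at $q_i$. After passing to a further subsequence, they converge smoothly to a family of immersions $Y(\cdot,s):B_\delta\to C(N)$, $|s+1|<\delta$. Graph charts are injective, so
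\[
\mathcal E\bigl(|s|^{-1/2}\cdot Y_i(\cdot,s)\bigr)\le\mathcal E\bigl(|s|^{-1/2}\cdot F^{\lambda_i}_s\bigr).
\]
By Proposition \ref{mono} and Fatou's lemma, $S(|s|^{-1/2}\cdot Y(\cdot,s))$ vanishes for almost every $(x,s)$, and by continuity everywhere. Its value at $(x,s)=(0,-1)$ is $\lim S(f_i)(q_i)$. Thus $S(F^\infty)(z)=0$, and $F^\infty$ is a self-similar solution with $\kappa=-\frac12$.

Suppose that $N$ is complete. By (\ref{scaled}), $F^\infty$ takes values in $\{r^2\ge K_1\}$. A path of finite $\og$-length in this region stays in a compact set, and so has finite Euclidean length. Completeness of $(F^\infty)^*\og$ therefore follows from the completeness in Proposition \ref{limit}.
\end{proof}

\begin{remark}\label{sharp}
The theorem also holds for any prescribed times $s_i\to s<0$, with $\kappa=1/(2s)$. Indeed $F^{\lambda_i}_{s_i}=|s_i|^{1/2}\cdot F^{\mu_i}_{-1}$ with $\mu_i=\lambda_i|s_i|^{-1/2}$.

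Conversely, let $N$ be complete and suppose that $F^{\lambda_i}_{s_i}$ converges for some choice of $s_i<0$. We check that (\ref{base}) then holds at the time $-1$. There are points $p_i$ with $F^{\lambda_i}_{s_i}(p_i)$ in a compact set, and $s_i$ is bounded by (\ref{scaled}). The path $s\mapsto F^{\lambda_i}_s(p_i)$ between $s_i$ and $-1$ has speed at most $C|s|^{-1/2}$, and hence bounded length. Along it $r\ge(K_1|s|)^{1/2}$. Where $|s|<1$ we also have $r\ge c-2C|s|^{1/2}$, with $c>0$ a lower bound for $r(F^{\lambda_i}_{s_i}(p_i))$. So $r$ is bounded away from $0$ on these paths, and they stay in a fixed compact subset of $C(N)$.
\end{remark}

\begin{example}[A type $\mathrm I_c$ singularity without a limit in $C(N)$]\label{cusp}
This is an instance of the construction of type $\mathrm I_c$ flows in \cite[section 6]{FHY}. Let $N=\R\times S^1$ with the complete hyperbolic metric $dz^2+e^{-2z}d\theta^2$. A circle in $C(N)$ on which $z$ and $r$ are constant has
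\[
H=-\operatorname{grad}\log(re^{-z})=\frac1{r^2}\frac{\partial}{\partial z}-\frac1r\frac{\partial}{\partial r},\qquad|\II|^2=\frac2{r^2}.
\]
Hence the circles with $r=\sqrt{2(T-t)}$ and $z=-\frac12\log(T-t)$ form a mean curvature flow. It is of type $\mathrm I_c$, with $C_0=1$ and $K_1=K_2=2$. Rescaling does not change $z$, and $z\to\infty$ as $t\to T$. So for any scales $\lambda_i$ and any times $t_i\to T$, the rescaled circles leave every compact subset of $C(N)$.
\end{example}

\end{document}
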